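\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs,xspace}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\defbold}{\textbf}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\para}{\mathrm{par}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\grp}[1]{\langle #1 \rangle}
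\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{Maximal closed subgroups of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A coset space $G/H$ is irreducible if $H$ is maximal among the proper closed subgroups of $G$. Reid showed that such spaces are basic constituents of locally compact coset spaces, and asked which features of primitive permutation groups they retain. We answer all three of his open questions, in all their parts, with $G$ compactly generated and $H$ discrete. In particular, the group of a faithful irreducible coset space can have infinitely many minimal closed normal subgroups, all abelian and none transitive, or it can have none at all. We also prove a theorem of Margulis--Soifer type for locally compact groups acting on trees. It implies that every compactly generated totally disconnected locally compact group without nontrivial compact normal subgroups is a quotient, by a discrete subgroup, of a group with a discrete core-free maximal closed subgroup. In contrast, the classical description of abelian normal subgroups remains valid whenever $G$ has an open finitely generated pro-$p$ subgroup.
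\end{abstract}

\tableofcontents
\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}

Let $G$ be a locally compact group and let $H$ be a closed subgroup. Following C. D. Reid \cite{Reid}, we call $G/H$ \defbold{irreducible} if $H$ is a \defbold{maximal closed subgroup}, that is, maximal among the proper closed subgroups of $G$. We call it \defbold{faithful} if $H$ is core-free. By \cite[Theorem~1.2]{Reid}, any compactly generated closed subgroup is joined to $G$ by a finite series in which each step is a compact coset space, a discrete coset space, or an irreducible coset space of a compactly generated group. Thus faithful irreducible coset spaces take the place that primitive actions have in the theory of permutation groups.

Let $\mc{M}_G$ denote the set of minimal nontrivial closed normal subgroups of $G$. The O'Nan--Scott theorem, and its extension by S. M. Smith \cite{Smith} to groups with a maximal compact open subgroup, are organized around this set. Two facts hold for every primitive permutation group (see \cite[Chapter~4]{DM}): there are at most two minimal normal subgroups, and a nontrivial abelian normal subgroup is regular, self-centralizing and contained in every nontrivial normal subgroup. Reid asked whether anything similar is true of a faithful irreducible coset space $G/H$. His Questions 4.13--4.15 are as follows.
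\begin{enumerate}[(A)]
\item Is $\mc{M}_G$ ever infinite, or even of size greater than $2$?
\item Suppose $M \in \mc{M}_G$ is abelian. Is it possible that $M$ meets some nontrivial closed normal subgroup trivially, that $M \neq \CC_G(M)$, or that $MH \neq G$?
\item Is $\mc{M}_G$ ever empty when $G$ is compactly generated and $G/H$ is nondiscrete?
\end{enumerate}
Questions (A) and (B) were posed in several settings, of which the most restrictive is that $G$ is compactly generated and locally compact. Arbitrary finite values of $|\mc{M}_G|$ are easily obtained, by taking for $H$ a maximal irreducible lattice in $\mathrm{PSL}_2(\Rb)^n$. The real issues are whether compact generation forces $\mc{M}_G$ to be finite and nonempty, and whether there is still an affine type.

Our main theorem shows that none of this survives, even for amenable totally disconnected locally compact (\tdlc) groups. Let $(k,\pi)$ be $(\Qb_p,p)$ or $(\Fb_p((t)),t)$, and let $\mc{O}$ be the valuation ring of $k$. Call a countable subring $R$ of $k$ \defbold{admissible} if $\pi$ and $1+\pi$ are units of $R$, and $R$ is generated by $\pi\inv$ together with $R^\times \cap (1+\pi\mc{O})$. For example, every countable subfield containing $\pi$ is admissible.

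\begin{thm}[See Section~\ref{sec:main}]\label{thm:main}
Let $R$ be an admissible subring of $k$ and let $A$ be a nonzero finitely generated $R$-submodule of $k$. Then there is a nondiscrete, compactly generated, amenable \tdlc group $G$, with a discrete subgroup $H$ and a discrete abelian normal subgroup $M$, such that the following hold:
\begin{enumerate}[(i)]
\item $G/H$ is a faithful irreducible coset space;
\item $MH \neq G$, and every nontrivial normal subgroup of $G$ meets $M$ nontrivially;
\item the lattice of normal subgroups of $G$ contained in $M$ is isomorphic to the lattice of $R$-submodules of $A$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:questions}
All the phenomena in (A), (B) and (C) occur with $G$ a compactly generated amenable \tdlc group and $H$ discrete. Specifically, there is such a faithful irreducible coset space for which $\mc{M}_G$ is infinite and consists of abelian groups, and there is a nondiscrete one for which $\mc{M}_G$ is empty.
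\end{cor}

The space $G/H$ is an explicit space of Lipschitz maps from $k$ to itself. Its transitivity comes from a group of isometries of the domain, while $M$ acts by adding locally constant functions.

We next show that irreducible coset spaces with $\mc{M}_G = \emptyset$ are abundant. G. A. Margulis and G. A. Soifer \cite{MS} used ping-pong to construct maximal subgroups of linear groups, and T. Gelander and Y. Glasner \cite{GG} developed the method to obtain faithful primitive actions of many countable groups, including groups acting on trees. For locally compact groups there are two further obstacles. Uncountably many elements must be accounted for, and Zorn's lemma does not apply directly, since a chain of proper closed subgroups can have dense union (compare \cite[Proposition~3.18]{Reid}). We build the maximal closed subgroup itself by ping-pong. Terminology for trees is recalled in Section~\ref{sec:prelim_trees}.

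\begin{thm}[See Section~\ref{sec:trees}]\label{thm:trees}
Let $G$ be a second-countable \tdlc group with a minimal action of general type on a tree, with compact open edge stabilizers. Suppose that some ray has trivial fixator. Then $G$ has a core-free maximal closed subgroup that is discrete and free.
\end{thm}

\begin{cor}\label{cor:trees}
Let $G_0$ be a nontrivial compactly generated \tdlc group.
\begin{enumerate}[(i)]
\item Suppose $G_0$ has a core-free compact open subgroup. Then there is a compactly generated \tdlc group $G = D \rtimes G_0$, with $D$ discrete and free, such that $\mc{M}_G = \emptyset$ and $G$ has a discrete core-free maximal closed subgroup.
\item Suppose $G_0$ is nonamenable, has infinitely many ends and has no nontrivial compact normal subgroup. Then $G_0$ has a smallest nontrivial closed normal subgroup, or it has a discrete core-free maximal closed subgroup.
\end{enumerate}
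\end{cor}

A \tdlc group with a faithful irreducible coset space always has a core-free compact open subgroup \cite[Lemma~4.8(i)]{Reid}. Part (i) says that, among compactly generated \tdlc groups and up to local isomorphism, there is no other restriction.

There is nevertheless a large class of groups in which the behaviour of Theorem~\ref{thm:main} is impossible. It includes all $p$-adic Lie groups.

\begin{thm}[See Section~\ref{sec:pro-p}]\label{thm:positive}
Let $G$ be a second-countable \tdlc group with an open subgroup that is a topologically finitely generated pro-$p$ group. Let $G/H$ be a faithful irreducible coset space.
\begin{enumerate}[(i)]
\item If $M$ is a nontrivial closed abelian normal subgroup, then $G = M \rtimes H$, $\CC_G(M) = M$, and $M$ lies in every nontrivial closed normal subgroup.
\item At most two members of $\mc{M}_G$ are discrete.
\item If $G$ is compactly generated, then $\mc{M}_G$ is finite.
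\end{enumerate}
\end{thm}

Finally, let $\ms{S}$ be the class of nondiscrete, compactly generated, topologically simple \tdlc groups. Reid notes in \cite[\S4.5]{Reid} the lack of general results on their maximal closed subgroups. We give one in terms of the \defbold{parabolic subgroup} $\para(s)$ of an element $s$, which consists of those $g$ for which $\{s^ngs^{-n} \mid n \ge 0\}$ has compact closure.

\begin{thm}[See Section~\ref{sec:simple}]\label{thm:simple}
Let $G \in \ms{S}$, let $s \in G$ and let $K$ be a nontrivial subgroup normalized by $\para(s)$. Then every proper closed subgroup containing $K$ lies in a maximal closed subgroup. If no proper open subgroup contains $s$, then $\para(s)$ lies in a maximal closed subgroup that is not open.
\end{thm}

For instance, $K$ can be the contraction group of $s$ whenever that group is nontrivial.

\section{Preliminaries}

\subsection{Normal subgroups}

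The first lemma is contained in \cite[\S4.2]{Reid}; we will use it without further comment.

\begin{lem}
Let $G/H$ be a faithful irreducible coset space and let $N$ be a nontrivial normal subgroup of $G$. Then every $N$-orbit on $G/H$ is dense, $\CC_G(N)$ acts freely on $G/H$, and every closed subgroup normalized by both $N$ and $H$ is normal in $G$.
\end{lem}

\begin{proof}
The subgroup $NH$ properly contains $H$, so it is dense. This gives the first and last claims. An element of $\CC_G(N)$ with a fixed point fixes a whole $N$-orbit pointwise, so it is trivial.
\end{proof}

We need two consequences of compact generation.

\begin{thm}[{Reid--Wesolek; see \cite[Theorem~3.3]{RW}}]\label{thm:RW}
Let $G$ be a compactly generated locally compact group and let $\mc{F}$ be a downward directed family of closed normal subgroups with trivial intersection. Then some $N \in \mc{F}$ has a compact open subgroup that is normal in $G$.
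\end{thm}

\begin{lem}[{See \cite[Lemma~2.3]{Reid}}]\label{lem:fg}
Let $G$ be a compactly generated \tdlc group, with a dense subgroup $\Gamma$ and a compact open subgroup $V$. Then $G = \Gamma_0V$ for some finitely generated $\Gamma_0 \le \Gamma$.
\end{lem}

\subsection{Actions on trees}\label{sec:prelim_trees}

Trees need not be locally finite, and actions are without inversion. The \defbold{fixator} of a subtree is its pointwise stabilizer. For an oriented edge $e$ of a tree $\mc{T}$, with reverse $\ol{e}$, the \defbold{half-tree} $\mc{T}(e)$ is the set of vertices on the terminal side of $e$. The sets $\partial Z$ of ends of half-trees $Z$ form a base for the topology of $\partial \mc{T}$. An action is \defbold{minimal of general type} if $\mc{T}$ has at least three ends and there is no invariant proper subtree and no fixed end. In that case $\mc{T}$ has no leaves and $\partial\mc{T}$ has no isolated points. The next lemma is standard; compare \cite[\S6]{GG}.

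\begin{lem}\label{lem:compress}
Let $G$ have a faithful minimal action of general type on $\mc{T}$ and let $N$ be a nontrivial normal subgroup.
\begin{enumerate}[(i)]
\item For all half-trees $Y$ and $Z$ there is $g \in N$ with $gY \subsetneq Z$. Moreover, $\CC_G(N) = \triv$.
\item $G$ is generated by its hyperbolic elements.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $N$ had no hyperbolic element, it would fix a vertex or a unique end, and normality excludes both. So the union of the axes of $N$ is a $G$-invariant subtree, and equals $\mc{T}$. The ends fixed by $N$ form a $G$-invariant set of size at most $2$, so there are none. Choose hyperbolic elements $a,b \in N$ such that the repelling end of $a$ is outside $\partial Y$ and the attracting end of $b$ is in $\partial Z$. Choose $c \in N$ that does not send the attracting end of $a$ to the repelling end of $b$. Then $g = b^nca^n$ works for large $n$. An element of $\CC_G(N)$ fixes the ends of all axes of $N$; these are dense in $\partial\mc{T}$, so the element is trivial.

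(ii) Given $g \in G$, choose half-trees $Y$ and $Z$ with $Z \cup gZ \subseteq Y$, and $h \in G$ with $hY \subsetneq Z$. Both $h$ and $gh$ map $Y$ properly into itself, so both are hyperbolic.
\end{proof}

\section{Coset spaces of Lipschitz maps}\label{sec:main}

Throughout this section $R$ and $A$ are as in Theorem~\ref{thm:main}, and $\Lambda = R^\times \cap (1+\pi\mc{O})$. A \defbold{ball} of radius $|\pi|^n$ is a coset $b$ of $\pi^n\mc{O}$ in $k$; its indicator function is $\one_b$. The subring generated by $\pi$ and $\pi\inv$ is dense in $k$, so every nonzero $R$-submodule of $k$ is dense.

\subsection{A locally compact group of functions}

Let $\mc{L}$ be the set of functions $\varphi: k \rightarrow k$ such that
\[
|\varphi(x) - \varphi(y)| < |x-y| \quad \text{whenever } x \neq y.
\]
Equivalently, $\varphi$ is $|\pi|$-Lipschitz. This is an additive group, to which we give the topology of pointwise convergence. The open subgroup $\{\varphi \in \mc{L} \mid \varphi(0) \in \mc{O}\}$ is compact by Tychonoff's theorem.

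For an additive subgroup $B$ of $k$, let $\mc{C}(B)$ be the group of locally constant, compactly supported functions from $k$ to $B$. Set
\[
\mc{V} = \mc{L} + \mc{C}(k),
\]
with the group topology for which $\mc{L}$ is an open subgroup. Note that $a\one_b \in \mc{L}$ whenever $|a|$ is at most the radius of $b$. In particular, $a \mapsto a\one_b$ is a continuous map from $k$ to $\mc{V}$.

\begin{lem}\label{lem:dense}
If $B$ is dense in $k$, then $\mc{C}(B)$ is dense in $\mc{V}$.
\end{lem}

\begin{proof}
By the preceding remark the closure of $\mc{C}(B)$ contains $\mc{C}(k)$. It remains to approximate $\varphi \in \mc{L}$ by elements of $\mc{C}(k)$. Let $r = |\pi|^n$ and let $D$ be a ball about $0$ whose radius exceeds both $r$ and $|\varphi(0)|$. Partition $D$ into balls $b$ of radius $r$, choose a point $x_b$ in each, and put
\[
\psi = \varphi - \sum_b \varphi(x_b)\one_b.
\]
Then $|\psi| < r$ on $D$. We check the inequality defining $\mc{L}$ for $\psi$. It is inherited from $\varphi$ if $x$ and $y$ lie in the same ball $b$, or both lie outside $D$. If they lie in different balls of the partition, then $|\psi(x) - \psi(y)| < r < |x-y|$. If $x \in D$ and $y \notin D$, then $|x-y| = |y|$, while $|\psi(x)| < |y|$ and
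\[
|\psi(y)| \le \max(|\varphi(0)|, |\varphi(y)-\varphi(0)|) < |y|.
\]
So $\psi \in \mc{L}$. As $r \rightarrow 0$ and $D$ exhausts $k$, the functions $\psi$ tend to $0$ pointwise, and hence in $\mc{V}$.
\end{proof}

\subsection{A linear action}

Let $Q_0 = \id + \mc{L}$, where $\id$ is the identity map of $k$. Each $q = \id + \varphi$ in $Q_0$ preserves distances, and is surjective by the contraction mapping theorem. The formulae
\[
q\inv = \id - \varphi \circ q\inv, \qquad q \circ q' = q' + \varphi \circ q'
\]
show that $Q_0$ is a group of isometries of $k$; it contains the translations. With the topology of pointwise convergence it is a \tdlc group, and $U = \{q \in Q_0 \mid q(\mc{O}) = \mc{O}\}$ is a compact open subgroup.

The map $s(x) = \pi x$ normalizes $Q_0$. Put $Q = Q_0 \rtimes \grp{s}$, with $Q_0$ open. Since $Q_0$ is the ascending union of the compact groups $s^{-n}Us^n$, the group $Q$ is amenable and is generated by $U$ and $s$. It acts transitively on the set of balls. Let $\rho: Q \rightarrow k^\times$ be the homomorphism that is trivial on $Q_0$ and sends $s$ to $\pi$.

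Enumerate $\Lambda$ as $\gamma_1,\gamma_2,\dots$ and define locally constant functions $\kappa,\lambda: k \rightarrow \Lambda$ by
\[
\kappa = 1 + \pi\one_{\mc{O}}, \qquad
\lambda(x) = \begin{cases} 1 & \text{if } x \in \mc{O}, \\ \gamma_n & \text{if } |x| = |\pi|^{-n}, \ n \ge 1. \end{cases}
\]
Let $S$ be the group generated, under pointwise multiplication, by the functions $\kappa \circ q\inv$ and $\lambda \circ q\inv$ for $q \in Q$. Both $\kappa$ and $\lambda$ are $U$-invariant. Hence $S$ is countable and $Q$ acts on it with open stabilizers. The group $P = S \rtimes Q$ acts linearly on the space of all functions $f: k \rightarrow k$, by
\[
c.f = cf \quad (c \in S), \qquad q.f = \rho(q)\,(f \circ q\inv) \quad (q \in Q).
\]
For every ball $b$ we have $1 + \pi\one_b \in S$. Consequently, every $P$-invariant additive group $W$ of functions satisfies
\begin{equation}\label{eq:cut}
\varphi \in W \ \Rightarrow \ \pi\one_b\,\varphi \in W \quad \text{for all balls } b.
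\end{equation}

\begin{lem}\label{lem:invariant}
The group $P$ preserves both $\mc{V}$ and the coset $\id + \mc{V}$.
\end{lem}

\begin{proof}
Clearly $P$ preserves $\mc{C}(k)$ and $Q$ preserves $\mc{L}$. Also $s.\id = \id$, and $q.\id = q\inv \in \id + \mc{L}$ for $q \in Q_0$. It remains to consider $c \in \{\kappa^{\pm 1},\lambda^{\pm 1}\}$. The value $c(x)$ lies in $1+\pi\mc{O}$ and depends only on $|x|$.

Let $\mc{L}^0 = \{\varphi \in \mc{L} \mid \varphi(0)=0\}$. Subtracting $\varphi(0)\one_D$ from $\varphi \in \mc{L}$, for a large ball $D$ about $0$, shows that $\mc{V} = \mc{L}^0 + \mc{C}(k)$. So it suffices to prove $\psi \in \mc{L}$ when $\psi = (c-1)\id$ or $\psi = c\varphi$ with $\varphi \in \mc{L}^0$. In both cases $|\psi(x)| \le |\pi||x|$ for all $x$. This gives the required inequality when $|x| \neq |y|$, as then $|x-y| = \max(|x|,|y|)$. When $|x| = |y|$, the inequality follows from $c(x) = c(y)$.
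\end{proof}

The next two results are the core of the construction. The dense subgroup $\mc{C}(k)$ of $\mc{V}$ has many invariant subgroups, but $\mc{V}$ is topologically irreducible.

\begin{lem}\label{lem:submodules}
The $P$-invariant subgroups of $\mc{C}(k)$ are exactly the groups $\mc{C}(B)$, where $B$ is an $R$-submodule of $k$. If $B \neq 0$, then $P$ acts faithfully on $\mc{C}(B)$.
\end{lem}

\begin{proof}
Each such $\mc{C}(B)$ is invariant. Conversely, let $W \le \mc{C}(k)$ be invariant and put $B = \{a \in k \mid a\one_{\mc{O}} \in W\}$. Invariance under $Q$ shows that for a ball $b$ of radius $|\pi|^n$,
\begin{equation}\label{eq:ball}
a\one_b \in W \ \Leftrightarrow \ \pi^{-n}a \in B.
\end{equation}
Summing over the balls of radius $|\pi|$ in $\mc{O}$, we obtain $\pi B \subseteq B$.

Suppose that some $\varphi \in W$ takes the value $a$. Then for all large $n$ it is constant with value $a$ on a ball $b$ of radius $|\pi|^n$. By \eqref{eq:cut} and \eqref{eq:ball} we have $\pi^{1-n}a \in B$ for all large $n$, and hence $\pi^ia \in B$ for all $i \in \Zb$. This shows both that $W \le \mc{C}(B)$ and that $\pi\inv B = B$. Now \eqref{eq:ball} gives $W = \mc{C}(B)$. Each $\gamma \in \Lambda$ is the value of $\lambda$ on some ball of radius $1$, so $\gamma B \subseteq B$. As $R$ is admissible, $B$ is an $R$-module.

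Finally, let $0 \neq a \in B$ and suppose that $cq \in P$ fixes $a\one_b$ for every ball $b$. Comparing supports, $q$ preserves every ball. So $q = 1$, and then $c=1$.
\end{proof}

\begin{prop}\label{prop:irreducible}
The only closed $P$-invariant subgroups of $\mc{V}$ are $0$ and $\mc{V}$.
\end{prop}

\begin{proof}
Let $W$ be closed and invariant, and let $0 \neq \varphi \in W$. After applying a translation of $k$, we may assume that $a = \varphi(0)$ is nonzero. The function $s^{-n}.\varphi$ is $x \mapsto \pi^{-n}\varphi(\pi^nx)$. Applying \eqref{eq:cut} to it $n$ times with $b = \mc{O}$, we find that $W$ contains
\[
\varphi_n(x) = \one_{\mc{O}}(x)\,\varphi(\pi^nx) \qquad (n \ge 1).
\]
For large $n$, the restriction of $\varphi$ to $\pi^n\mc{O}$ is $|\pi|$-Lipschitz. Then $\varphi_n - a\one_{\mc{O}}$ is $|\pi|^n$-Lipschitz on $\mc{O}$, is bounded by $|\pi|^n$ there, and vanishes elsewhere. It therefore belongs to $\mc{L}$ and tends to $0$. Thus $a\one_{\mc{O}} \in W$. By Lemma~\ref{lem:submodules} we have $W \cap \mc{C}(k) = \mc{C}(B)$ for a nonzero $R$-module $B$, and so $W = \mc{V}$ by Lemma~\ref{lem:dense}.
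\end{proof}

\subsection{The coset space}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M = \mc{C}(A)$ and
\[
G = M \rtimes P = (M \rtimes S) \rtimes Q.
\]
The group $Q$ acts with open stabilizers on the countable metabelian group $M \rtimes S$. Giving the latter the discrete topology therefore makes $G$ a nondiscrete amenable \tdlc group in which $Q_0$ is open. Let $a_1,\dots,a_r$ generate $A$ over $R$. By Lemma~\ref{lem:submodules}, $G$ is generated by $U$, $s$, $\kappa$, $\lambda$ and the functions $a_i\one_{\mc{O}}$, so it is compactly generated.

The normal subgroups of $G$ inside $M$ are the $P$-invariant subgroups of $M$, so Lemma~\ref{lem:submodules} proves (iii). It also shows that $\CC_G(M) = M$. A normal subgroup meeting $M$ trivially centralizes $M$, and is therefore trivial.

Now let $X = \id + \mc{V}$, with the topology carried over from $\mc{V}$. By Lemma~\ref{lem:invariant}, $G$ acts on $X$, with $M$ acting by addition. Let $H$ be the stabilizer of $\id$. For $m \in M$ and $q \in Q_0$ we have $mq.\id = m + q\inv$. So the orbit map sends the open set $mQ_0$ homeomorphically onto the open set $m + \id + \mc{L}$. These sets cover $X$ by Lemma~\ref{lem:dense}. It follows that $G$ is transitive, that $H \cap Q_0 = \triv$, and that the orbit map induces a homeomorphism $G/H \rightarrow X$. In particular $H$ is discrete, hence countable, and $MH \neq G$. This proves (ii). Since $M$ acts freely on $X$, the core of $H$ meets $M$ trivially, so $G/H$ is faithful.

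Let $L$ be a closed subgroup containing $H$. The fibres of $G/H \rightarrow G/L$ define a closed $G$-invariant equivalence relation $E \subseteq X \times X$. It is preserved by adding the same element of $M$ to both coordinates. Since $M$ is dense in $\mc{V}$, the same is true for every element of $\mc{V}$. Hence
\[
E = \{(f,f') \in X \times X \mid f' - f \in W\}
\]
for a closed subgroup $W$ of $\mc{V}$. As $P$ acts linearly and preserves $E$, it preserves $W$. By Proposition~\ref{prop:irreducible}, $W$ is $0$ or $\mc{V}$; that is, $L$ is $H$ or $G$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:questions}]
By Theorem~\ref{thm:main}(ii) and (iii), the members of $\mc{M}_G$ lie in $M$ and correspond to the simple $R$-submodules of $A$.

Take $k = \Qb_p$, $R = \Qb$ and $A = \Qb + \Qb\theta$, where $\theta \in \Qb_p \setminus \Qb$. Then $\mc{M}_G$ is in bijection with the projective line over $\Qb$. Its members are abelian, commute with one another and intersect pairwise trivially, and none is transitive on $G/H$. This settles (A) and (B).

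For (C), take $A = R = \Zb[p\inv,(p+1)\inv]$. This admissible ring is a domain but not a field, so it has no minimal nonzero ideal.
\end{proof}

\begin{rmk}
An element $mcq$ lies in $H$ exactly when $q\inv(x) = (x - m(x))/(\rho(q)c(x))$ for all $x$. So $H$ is a group of piecewise affine maps of $k$, and it is discrete in $G$ because $m$ and $c$ record the pieces. A. Le Boudec \cite{LB} uses a similar principle to embed groups with almost prescribed local action as lattices in wreath products. Discrete subgroups with dense image modulo an abelian normal subgroup also appear in the metabelian examples of \cite{BCGM}. Encoding countably many scalars in the single element $\lambda$ is a device going back to P. Hall \cite{Hall}.
\end{rmk}

\section{Discrete maximal closed subgroups of groups acting on trees}\label{sec:trees}

Until Section~\ref{sec:applications}, the group $G$ and the tree $\mc{T}$ are as in Theorem~\ref{thm:trees}. The action is faithful, by the hypothesis on rays. The tree is countable, being the convex hull of a countable orbit.

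\subsection{Rays with trivial fixator}

\begin{lem}\label{lem:rigid}
Let $Z$ be a half-tree and let $v$ be a vertex.
\begin{enumerate}[(i)]
\item Some ray from $v$ to an end in $\partial Z$ has trivial fixator. Consequently, every nontrivial element of $G$ moves an end in $\partial Z$.
\item Given an oriented edge $e$ and an open subgroup $V$, there is $b \in G$ such that
\[
b\mc{T}(e) \subseteq Z \setminus \{v\} \quad \text{and} \quad G_v \cap G_{be} \le bVb\inv.
\]
\item If $C \subseteq G$ is compact and $\xi \in \partial\mc{T}$, then $C\xi$ is compact and nowhere dense.
\end{enumerate}
\end{lem}

\begin{proof}
After shrinking $Z$ we may assume $v \notin Z$.

(i) Take a ray with trivial fixator and first edge $e_0$, and choose $g$ with $g\mc{T}(e_0) \subseteq Z$. The image of the ray under $g$ is contained in a ray from $v$, which is as required. Taking for $v$ a fixed vertex shows that a nontrivial elliptic element moves an end in $\partial Z$. A hyperbolic element fixes only two ends.

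(ii) By (i), some ray with first edge $\ol{e}$ has trivial fixator. Since $G_e$ is compact, a finite initial segment $I$ of this ray has fixator contained in $V$. Let $f$ be the last edge of $I$, so that $\mc{T}(e) \subseteq \mc{T}(\ol{f})$, and choose $b$ with $b\mc{T}(\ol{f}) \subseteq Z$. The geodesic from $v$ to the terminal vertex of $be$ then contains $bI$. So $G_v \cap G_{be}$ fixes $bI$ pointwise.

(iii) It suffices to treat a compact open subgroup $C$. Suppose that the compact set $C\xi$ contains $\partial Z'$ for a half-tree $Z'$. Choose an edge $e$, distinct vertices $y,y' \in \mc{T}(e)$ at the same distance from $e$, and a vertex $v'$ fixed by $C$. Apply (ii) to $Z'$, $v'$, $e$ and $V = G_y$ to obtain $b$. Some $c \in C$ sends an end beyond $by$ to an end beyond $by'$, as seen from $v'$. Then $c$ fixes $v'$ and $be$ but sends $by$ to $by'$, contrary to the choice of $b$.
\end{proof}

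\subsection{Extending Schottky systems}

\begin{defn}
A \defbold{Schottky system} is a family $\Sigma = (h_i,Y^-_i,Y^+_i)_{i \in I}$, where the $Y_i^{\pm}$ are pairwise disjoint half-trees and $h_i \in G$ maps the complement of $Y_i^-$ onto $Y_i^+$. Write $H_\Sigma = \grp{h_i \mid i \in I}$, and write $F_\Sigma$ for the set of vertices lying in none of the $Y_i^\pm$. The system is \defbold{extendable} if $I$ is finite and $F_\Sigma$ contains a half-tree.
\end{defn}

A nonempty reduced word beginning with $h_i^{\pm 1}$ maps $F_\Sigma$ into $Y_i^\pm$. So if $F_\Sigma \neq \emptyset$, then $H_\Sigma$ is free and the sets $hF_\Sigma$, for $h \in H_\Sigma$, are pairwise disjoint. Since vertex stabilizers are open, $H_\Sigma$ is also discrete.

\begin{lem}\label{lem:tiles}
If $\Sigma$ is extendable, then every half-tree $Z$ contains an $H_\Sigma$-translate of a half-tree contained in $F_\Sigma$.
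\end{lem}

\begin{proof}
The edge defining each $Y_i^\pm$ has its initial vertex in $F_\Sigma$, and so has its terminal vertex in $h_i^{\pm 1}F_\Sigma$. Hence $H_\Sigma F_\Sigma$ is closed under adjacency and contains every vertex. After translating, we may assume that the edge defining $Z$ has its terminal vertex in $F_\Sigma$. Then either $Z \subseteq F_\Sigma$, or $Z$ contains some $Y_i^\pm$ and hence contains $h_i^{\pm 1}F_\Sigma$.
\end{proof}

The following proposition deals with a whole compact set of elements at the cost of finitely many new generators.

\begin{prop}\label{prop:extend}
Let $\Sigma$ be an extendable system and let $E \subseteq F_\Sigma$ be finite. Let $C \subseteq G \setminus H_\Sigma$ be compact, let $t \in G$ be hyperbolic and let $V$ be an open subgroup. Then there is an extendable system $\Sigma' \supseteq \Sigma$ such that $E \subseteq F_{\Sigma'}$ and
\[
\grp{H_{\Sigma'},g} \cap VtV \neq \emptyset \quad \text{for all } g \in C.
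\]
\end{prop}

\begin{proof}
Put $F = F_\Sigma \setminus E$. Given $g \in C$, Lemma~\ref{lem:tiles} provides $h \in H_\Sigma$ and a half-tree $Z$ such that $Z$ and $hgZ$ both lie in $F$. Since $hg \neq 1$, Lemma~\ref{lem:rigid}(i) lets us shrink $Z$ so that these two half-trees are disjoint. The stabilizer of $Z$ is compact and open, and replacing $g$ by $hg$ does not change $\grp{H_\Sigma,g}$. By compactness, it therefore suffices to treat the elements of finitely many cosets
\[
C_j = g_jW_j \qquad (1 \le j \le r),
\]
where $W_j$ is the stabilizer of a half-tree $Z_j$, and $Z_j$ and $g_jZ_j$ are disjoint subsets of $F$.

Choose ends $\xi_j \in \partial Z_j$ in turn, with $\xi_j$ outside
\[
\bigcup_{i<j}(C_j\inv \cup \triv)(C_i \cup \triv)\xi_i.
\]
This is possible by Lemma~\ref{lem:rigid}(iii). The $2r$ sets $\{\xi_j\}$ and $C_j\xi_j$ are then compact, nowhere dense and pairwise disjoint. Next choose distinct ends $\eta_0,\dots,\eta_r$ of a half-tree in $F$, avoiding these sets and the two fixed ends of $t$. Take half-trees $Z'_j$ around $\xi_j$ and $R_j$ around $\eta_j$. By compactness, if these are small enough then
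\[
R_0,\dots,R_r, \quad Z'_1,\dots,Z'_r, \quad C_1Z'_1,\dots,C_rZ'_r
\]
are pairwise disjoint subsets of $F$, and each $R_j$ misses the axis of $t$.

Fix $1 \le j \le r$. Let $e_j$ be the edge with $\mc{T}(\ol{e_j}) = R_j$ and let $v_j$ be a vertex fixed by $W_j$. By Lemma~\ref{lem:rigid}(ii) there is $b_j \in G$ such that
\[
b_j\mc{T}(e_j) \subseteq Z'_j \setminus \{v_j\}, \qquad W'_j := W_j \cap G_{b_je_j} \le b_jVb_j\inv.
\]
Add the triple $(b_j,R_j,b_j\mc{T}(e_j))$ to the system.

The half-tree $R_j$ projects to a single vertex $y$ of the axis of $t$. Let $Y^-$ be the half-tree defined by the edge that leaves $y$ towards the repelling end of $t$, and let $Y^+$ be the image under $t$ of its complement. Then $Y^-$ and $Y^+$ are disjoint and lie in $\mc{T}(e_j)$. Let $w$ run over representatives of the finitely many cosets in $W_j/W'_j$. The edges $wb_je_j$ are distinct, equidistant from $v_j$ and directed away from it. So the half-trees $g_jwb_j\mc{T}(e_j)$ are pairwise disjoint subsets of $C_jZ'_j$. For each $w$, add the triple
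\[
(a_{j,w},\ g_jwb_jY^-,\ g_jwb_jY^+), \qquad \text{where } a_{j,w} = (g_jwb_j)\,t\,(g_jwb_j)\inv.
\]
Doing this for all $j$ produces a finite Schottky system $\Sigma'$ with $E \cup R_0 \subseteq F_{\Sigma'}$.

Now let $g \in C_j$. Then $g \in g_jwW'_j$ for one of the representatives $w$, so $gb_j = g_jwb_ju$ for some $u \in V$. Hence $\grp{H_{\Sigma'},g}$ contains
\[
(gb_j)\inv a_{j,w}(gb_j) = u\inv tu \in VtV. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Fix a countable base of compact open subsets of $G$, a countable dense subset of the set of hyperbolic elements, and a countable base of identity neighbourhoods consisting of subgroups. Let $(C_n,t_n,V_n)_{n \ge 1}$ enumerate the triples with one entry from each. Let $(p_n)_{n \ge 1}$ enumerate the two-element sets of vertices.

We construct ascending sequences of extendable systems $\Sigma_n$ and finite sets $E_n \subseteq F_{\Sigma_n}$, starting with $\Sigma_0$ and $E_0$ empty. At step $n$, form $E_n$ by adding to $E_{n-1}$ a $G$-translate of $p_n$ lying in $F_{\Sigma_{n-1}}$; such a translate exists by Lemma~\ref{lem:compress}(i). If $C_n$ is disjoint from $H_{\Sigma_{n-1}}$, obtain $\Sigma_n$ by applying Proposition~\ref{prop:extend} to $\Sigma_{n-1}$, $E_n$, $C_n$, $t_n$ and $V_n$. Otherwise put $\Sigma_n = \Sigma_{n-1}$.

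Let $\Sigma = \bigcup_n \Sigma_n$ and $H = H_\Sigma$. Then $F_\Sigma$ contains every $E_n$, so $H$ is discrete and free. Given $1 \neq h \in G$, choose a vertex $v$ moved by $h$. There is $g \in G$ with $gv, ghv \in F_\Sigma$, and then $ghg\inv \notin H$. So $H$ is core-free, and in particular proper.

Let $g \in G \setminus H$. Since $H$ is closed, $g$ lies in a set $C$ from our base that is disjoint from $H$. Proposition~\ref{prop:extend} was applied at every step $n$ with $C_n = C$. So the closure of $\grp{H,g}$ contains every $t_n$, and therefore every hyperbolic element. By Lemma~\ref{lem:compress}(ii) it equals $G$.
\end{proof}

\subsection{Groups with discrete normal subgroups}\label{sec:applications}

\begin{lem}\label{lem:ray}
Let $G$ have a faithful minimal action of general type on $\mc{T}$. Suppose that $D \cap G_e = \triv$ for some nontrivial normal subgroup $D$ and some edge $e$. Then some ray has trivial fixator in $G$.
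\end{lem}

\begin{proof}
The subgroup $D$ acts minimally, and we give the argument for countable $\mc{T}$, which is the only case we use. Enumerate the vertices as $y_1,y_2,\dots$, and let $I_n$ be the geodesic with first edge $e$ or $\ol{e}$ and last vertex $y_n$. By Lemma~\ref{lem:compress}(i), every finite geodesic can be prolonged to pass through a $D$-translate of $I_n$. So there is a ray that starts with $e$ and contains $d_nI_n$ for every $n$, with $d_n \in D$. Suppose $u$ fixes this ray pointwise. Then $u$ fixes $e$ and $d_ne$, so $d_n\inv ud_nu\inv \in D \cap G_e$. Thus $u$ commutes with $d_n$. As $u$ fixes $d_ny_n$, it fixes $y_n$. Hence $u=1$.
\end{proof}

We regard countability of $\mc{T}$ as part of the hypothesis of Lemma~\ref{lem:ray}. It holds for any minimal action of a compactly generated \tdlc group with open stabilizers. If such an action is faithful and has compact edge stabilizers, then the group is also second-countable.

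\begin{proof}[Proof of Corollary~\ref{cor:trees}]
(i) Let $U$ be a core-free compact open subgroup of $G_0$; note that $U \neq G_0$. Put
\[
G = G_0 \ast_U (U \times \Zb),
\]
with the group topology in which $U$ is open. Then $G$ is compactly generated. Its action on the Bass--Serre tree is minimal of general type, and is faithful because $U$ is core-free in $G_0$. Let $D$ be the kernel of the retraction $G \rightarrow G_0$ that kills $\Zb$. Then $D \cap G_0 = \triv$, so $D$ is discrete. It acts on the tree with trivial edge stabilizers and with trivial or infinite cyclic vertex stabilizers, so it is free. Lemma~\ref{lem:ray} and Theorem~\ref{thm:trees} provide the maximal closed subgroup.

Let $N$ be a nontrivial closed normal subgroup of $G$. By Lemma~\ref{lem:compress}(i), no two nontrivial normal subgroups of $G$ commute. So $N \cap D$ is nontrivial, and indeed is a nonabelian free group. Its derived subgroup is a nontrivial discrete normal subgroup of $G$ properly contained in $N$. Thus $\mc{M}_G = \emptyset$.

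(ii) By the theorem of Abels (\cite{Abels}; see also \cite{KM}), a compactly generated \tdlc group with more than one end acts edge-transitively on a tree, with compact open edge stabilizers and no fixed vertex. For $G_0$ this action is minimal, and it is faithful because its kernel is compact. The stabilizer of an end or of a line is amenable, so the action is of general type.

By Lemma~\ref{lem:compress}(i), the nontrivial closed normal subgroups of $G_0$ form a downward directed family. If there is no smallest one, their intersection is trivial, and by Theorem~\ref{thm:RW} one of them is discrete. It meets a given edge stabilizer in a finite group, so a smaller member of the family meets that stabilizer trivially. Now apply Lemma~\ref{lem:ray} and Theorem~\ref{thm:trees}.
\end{proof}

\section{Irreducible coset spaces in special classes of groups}

\subsection{Groups with a finitely generated open pro-$p$ subgroup}\label{sec:pro-p}

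In this subsection $G/H$ is as in Theorem~\ref{thm:positive}. Write $X = G/H$ and let $x$ be the trivial coset. An open subgroup of a finitely generated pro-$p$ group is again finitely generated, and has open Frattini subgroup. Hence, if $U$ is a sufficiently small compact open subgroup of $G$ and $N$ is a nontrivial normal subgroup, the dense subgroup $U \cap NH$ of $U$ contains a finite topological generating set. In other words,
\begin{equation}\label{eq:generators}
U = \ol{\grp{u_1,\dots,u_r}}, \quad \text{with } n_iu_i \in H \text{ for some } n_i \in N.
\end{equation}

\begin{lem}\label{lem:flat}
Let $D$ and $E$ be nontrivial discrete normal subgroups of $G$, not necessarily distinct, with $[D,E] = \triv$. Then there is a compact open subgroup $V$ with the following properties:
\begin{enumerate}[(i)]
\item $V$ induces an abelian group $V^\Omega$ of permutations of $\Omega = Vx$;
\item every $g \in \CC_G(D)$ with $gx \in \Omega$ acts on $\Omega$ as an element of $V^\Omega$.
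\end{enumerate}
\end{lem}

\begin{proof}
Apply \eqref{eq:generators} with $N = D$, and let $\Gamma_1 \le H$ be generated by the elements $n_iu_i$. Each $n_i$ has open centralizer, because $D$ is discrete and normal. So some open normal subgroup $U_1$ of $U$ centralizes the $n_i$, and hence also their $U$-conjugates. Every element of $\Gamma_1$ thus has the form $du$ with $d \in \CC_D(U_1)$ and $u \in U$, and the elements $u$ that occur are dense in $U$.

Repeat the argument with $E$ and $U_1$ in place of $D$ and $U$. We obtain an open subgroup $V \le U_1$ and a group $\Gamma_2 \le H$ whose elements have the form $ew$ with $e \in \CC_E(V)$ and $w \in U_1$, where the elements $w$ that occur are dense in $U_1$.

If $du \in \Gamma_1$ and $ew \in \Gamma_2$ have $u,w \in V$, then $[u,w] = [du,ew] \in H$. By density, $[V,V] \le H$. Since $[V,V]$ is normal in $V$, it fixes $\Omega$ pointwise, proving (i).

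Let $du \in \Gamma_1$ with $u \in V$. For $v \in V$ we have $duvx = dvux = vdux = vx$, so $d$ acts on $\Omega$ as $u\inv$. Now if $g \in \CC_G(D)$ and $gx = vx$ with $v \in V$, then
\[
g(u\inv x) = gdx = dgx = u\inv vx = v(u\inv x).
\]
The points $u\inv x$ are dense in $\Omega$, so $g$ and $v$ agree on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(i) We first find a nontrivial closed normal subgroup $N$ of $G$ such that $N \le M$ and $G = NH$. If $X$ is discrete we can take $N=M$, so assume that it is not.

Suppose $M$ has a nontrivial compact subgroup. Let $N$ be the union of the compact open subgroups of $M$; this union is directed, and $N$ is closed and normal in $G$. Choose $n_i$ and $u_i$ as in \eqref{eq:generators}. The $U$-conjugates of the $n_i$ form a compact subset of $N$, so they topologically generate a compact $U$-invariant subgroup $K$. The compact group $K(H \cap KU)$ contains every $u_i$, and so contains $U$. Thus $NH$ is open as well as dense, and $G = NH$.

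Otherwise $M$ is discrete and torsion-free. Apply Lemma~\ref{lem:flat} with $D = E = M$, and let $M_\Omega = \{m \in M \mid mx \in \Omega\}$. This is a subgroup by Lemma~\ref{lem:flat}(ii), and it is nontrivial because $Mx$ is dense. For $m \in M_\Omega$ and $v \in V$, the commutator $[v,m] \in M$ fixes $x$, so it is trivial. Put
\[
N = \{m \in M \mid m^n \in M_\Omega \text{ for some } n \ge 1\}.
\]
Roots in $M$ are unique, so $V$ centralizes $N$. Given $h \in H$, choose an open subgroup $V' \le V$ with $hV'h\inv \le V$. The elements of $M_\Omega$ that send $x$ into $V'x$ form a subgroup of finite index, which $h$ conjugates into $M_\Omega$. So $H$ normalizes $N$. Since $M$ does too, $N$ is normal in $G$. Now $\CC_G(N)$ is open and meets $H$ trivially, so $NH \cap \CC_G(N) = N$. It follows that $NH$ is closed, and again $G = NH$.

In every case $\CC_G(N) = N\CC_H(N) = N$. So $M = N = \CC_G(M)$ and $G = M \rtimes H$. Any nontrivial closed normal subgroup $N'$ must then meet $M$ nontrivially. By what we have just proved, $N' \cap M$ is self-centralizing, so it equals $M$.

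(ii) Suppose that $D,E,F \in \mc{M}_G$ are distinct and discrete. They commute pairwise. Take $V$ and $\Omega$ from Lemma~\ref{lem:flat}. Given $b \in E$, choose $f_n \in F$ with $f_nx \rightarrow bx$. The elements $b\inv f_n$ centralize $D$, and $b\inv f_nx \rightarrow x$. By Lemma~\ref{lem:flat} they converge pointwise to the identity on $\Omega$, and hence on $D\Omega = X$. So $f_n \rightarrow b$ pointwise on $X$. Each $f_n$ centralizes $E$, so $b$ does as well. Thus $E$ is abelian, and (i) gives $\mc{M}_G = \{E\}$, a contradiction.

(iii) We adapt the argument of \cite[Proposition~2.6]{CM}. Suppose that $M_1,M_2,\dots$ are distinct members of $\mc{M}_G$. By (i), $G$ has no nontrivial closed abelian normal subgroup, and by (ii) we may assume that no $M_i$ is discrete. Let $N_j = \ol{\grp{M_i \mid i > j}}$. The intersection of the $N_j$ centralizes every $M_i$, so it is central in $N_0$ and hence trivial. By Theorem~\ref{thm:RW}, some $N_j$ with $j \ge 2$ has a compact open subgroup $K$ that is normal in $G$. Since $N_j$ is nondiscrete, $K$ is nontrivial, so $Kx = X$.

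Given $b \in M_1$, choose $f_n \in M_2$ with $f_nx \rightarrow bx$. Both $b$ and the $f_n$ centralize $K$, so $f_n \rightarrow b$ pointwise on $X$. As in (ii), it follows that $M_1$ is abelian, a contradiction.
\end{proof}

\subsection{Simple groups}\label{sec:simple}

We use the following facts from the work of G. A. Willis \cite{Willis}. For an element $s$ of a \tdlc group, $\para(s)$ is a closed subgroup. Moreover, there is a compact open subgroup $V$, said to be \defbold{tidy} for $s$, such that
\[
V = V_-V_+ \quad \text{and} \quad V \cap \para(s) = V_-, \qquad \text{where } V_\pm = \bigcap_{n \ge 0}s^{\pm n}Vs^{\mp n}.
\]
Closed subgroups $L$ with $G = LV$ for a small compact open subgroup $V$ have been studied by P.-E. Caprace and A. Le Boudec \cite[\S3]{CLB}. Tidiness gives the following restriction on them.

\begin{lem}\label{lem:tidy}
Let $G$ be a \tdlc group, let $V$ be tidy for $s \in G$ and let $K$ be a subgroup normalized by $\para(s)$. If $L$ is a closed subgroup with $K \le L$ and $G = LV$, then $L$ contains every conjugate of $K$.
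\end{lem}

\begin{proof}
The set $Y = \{g \in G \mid gKg\inv \le L\}$ is closed, contains $L$, and is invariant under right multiplication by $\para(s)$. So $G = LV_-V_+ = YV_+$. Since $s \in \para(s)$, multiplying on the right by $s^n$ gives $G = Ys^{-n}V_+s^n$. The compact groups $s^{-n}V_+s^n$ decrease to $V_+ \cap V_-$. By compactness, $G = Y(V_+ \cap V_-) = Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $V$ be tidy for $s$ and consider a chain of proper closed subgroups containing $K$. If its union were dense, then by Lemma~\ref{lem:fg} some member $L$ would satisfy $G = LV$. Lemma~\ref{lem:tidy} and topological simplicity would then force $L = G$. So the union has proper closure, and the first claim follows from Zorn's lemma.

Suppose that $\para(s) = G$. Then $V = V_-$, so $sVs\inv \le V$. A group in $\ms{S}$ is unimodular, so $s$ lies in $\N_G(V)$, which is a proper open subgroup. Hence if no proper open subgroup contains $s$, then $\para(s)$ is a proper nontrivial closed subgroup. By the first claim it lies in a maximal closed subgroup, which contains $s$ and so is not open.
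\end{proof}

\subsection{Open questions}

In Theorem~\ref{thm:main} the minimal closed normal subgroups are discrete, and the construction does not address compact coset spaces.

\begin{quest}
Let $G/H$ be a faithful irreducible coset space, with $G$ compactly generated and locally compact. Must $\mc{M}_G$ be finite if $G$ has no nontrivial discrete normal subgroup? Must it be finite if $G/H$ is compact?
\end{quest}

Theorems~\ref{thm:trees} and~\ref{thm:simple} each give a sufficient condition for a positive answer to the next question, but they do not settle it.

\begin{quest}
Does every group in $\ms{S}$ have a maximal closed subgroup that is not open?
\end{quest}

\end{document}
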